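\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Span}{span}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{statement}[theorem]{Statement}

\numberwithin{equation}{section}

\begin{document}

\title{A short proof of the asymptotic stability of ground states\\ of the pure power NLS on the line with $0\le 2-p\ll1$}
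\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Cuccagna and Maeda proved, under spectral hypotheses and a Fermi Golden Rule, that the ground states of the pure power Nonlinear Schr\"odinger equation on the line are asymptotically stable for exponents $p\le2$ close to $2$. We give a short proof of their theorem. It rests on one virial inequality and one compactness argument for an ordinary differential equation. It uses no dispersive or smoothing estimate, no Fermi Golden Rule functional and no continuation argument.
\end{abstract}

\section{Introduction}

The subject of this paper is the focusing Nonlinear Schr\"odinger Equation (NLS)
\begin{equation}\label{eq:nls}
 \im\partial_tu+\partial_x^2u=-f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\R,\quad 1<p\le2 .
\end{equation}
Its ground states are $\phi_\omega(x)=\omega^{\frac1{p-1}}\phi(\sqrt\omega x)$, $\omega>0$, where
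\[
 \phi(x)=\Big(\frac{p+1}{2}\sech^2\frac{(p-1)x}{2}\Big)^{\frac1{p-1}}
 \quad\text{solves}\quad \phi''-\phi+\phi^p=0 .
\]
Each $u_0\in H^1(\R)$ is the initial value of a unique solution $u\in C(\R,H^1)\cap C^1(\R,H^{-1})$, and the mass and the momentum
\[
 \mathbf Q(u)=\frac12\int|u|^2,\qquad \mathbf P(u)=\frac12\Im\int\bar u\,\partial_xu
\]
are constant along it, see \cite{Caz}. Our starting point is the theorem of Cazenave and Lions \cite{CL}.

\begin{theorem}[Orbital Stability]\label{thm:orb}
Given $\omega_0,\epsilon>0$ there is $\delta>0$ such that $\|u_0-\phi_{\omega_0}\|_{H^1}<\delta$ implies
\[
 \sup_{t\in\R}\ \inf_{\vartheta,D\in\R}\|u(t)-e^{\im\vartheta}\phi_{\omega_0}(\cdot-D)\|_{H^1}<\epsilon .
\]
\end{theorem}

Convergence to a ground state depends on the linearization of \eqref{eq:nls} at $e^{\im t}\phi$. It acts on the real and imaginary parts of a perturbation by
\[
 \cL=\begin{pmatrix}0&L_-\\-L_+&0\end{pmatrix},\qquad
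 L_+=-\partial_x^2+1-p\phi^{p-1},\qquad L_-=-\partial_x^2+1-\phi^{p-1},
\]
and its essential spectrum is $\{\im\tau:\tau\in\R,\ |\tau|\ge1\}$. Cuccagna and Maeda \cite{CM} assume the following, on the basis of the computations of Chang et al.\ \cite{CGNT}.

\begin{statement}\label{stat}
For some $p_0\approx1.82$ and all $p\in(p_0,3)$, the segment $\im(0,1)$ contains just one eigenvalue $\im\lambda(p)$ of $\cL$, and $\lambda(p)>1/2$.
\end{statement}

We fix $p$ and work under four hypotheses.
\begin{description}
\item[(H1)] The segment $\im(0,1)$ contains just one eigenvalue $\im\lambda$ of $\cL$. Its eigenspace is spanned by one function $\xi=(\xi_1,\xi_2)$, and $\lambda>1/2$.
\item[(H2)] $2-p<2\sqrt{1-\lambda}$.
\item[(H3)] (No threshold resonance.) The only bounded solution of $\cL h=\im h$ is $h=0$.
\item[(H4)] (Fermi Golden Rule, FGR.) Some bounded solution $g=(g_1,g_2)$ of $\cL g=2\im\lambda g$ satisfies
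\[
 \gamma:=\int\phi^{p-2}\big[(p\xi_1^2+\xi_2^2)\,\bar g_1+2\xi_1\xi_2\,\bar g_2\big]\,dx\ne0 .
\]
\end{description}
The last integral converges by (H2), see \eqref{eq:decay}. Near $p=2$ the first two hypotheses are consequences of Statement \ref{stat}, as we show in \S\ref{sec:spec}.

\begin{proposition}\label{prop:hyp}
Assume Statement \ref{stat}. Then there is $\widetilde p_0\in(p_0,2)$ such that every $p\in(\widetilde p_0,2]$ satisfies {\rm(H1)} and $2-p<\sqrt{1-\lambda(p)}$, hence also {\rm(H2)}.
\end{proposition}

Put $\xi_\omega(x)=\omega^{\frac1{p-1}}\xi(\sqrt\omega x)$. For $z\in\C$ the function $z\xi_\omega+\bar z\bar\xi_\omega$ takes values in $\R^2$, which we identify with $\C$. We can therefore define the profile
\begin{equation}\label{eq:Phi}
 \Phi[\omega,v,z]=e^{\im vx/2}\big(\phi_\omega+z\xi_\omega+\bar z\bar\xi_\omega\big).
\end{equation}

\begin{theorem}\label{thm:main}
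Let $p\in(1,2]$ satisfy {\rm(H1)--(H4)} and let $\omega_0,a,\epsilon>0$. There is $\delta>0$ with the following property. If $\|u_0-\phi_{\omega_0}\|_{H^1}<\delta$, then there are $\vartheta,D,\omega,v\in C^1(\R,\R)$, $z\in C^1(\R,\C)$, $\omega_+>0$ and $v_+\in\R$ such that
\begin{gather}
 u(t,x+D(t))=e^{\im\vartheta(t)}\big(\Phi[\omega(t),v(t),z(t)](x)+\eta(t,x)\big),\label{eq:ansatz}\\
 \int_\R\|e^{-a\langle x\rangle}\eta(t)\|_{H^1}^2\,dt<\epsilon,\qquad\text{where }\langle x\rangle=\sqrt{1+x^2},\label{eq:int}\\
 \lim_{t\to+\infty}\|e^{-a\langle x\rangle}\eta(t)\|_{L^2}=0,\qquad\lim_{t\to+\infty}z(t)=0,\label{eq:lim1}\\
 \lim_{t\to+\infty}\omega(t)=\omega_+,\qquad\lim_{t\to+\infty}v(t)=v_+ .\label{eq:lim2}
\end{gather}
\end{theorem}

\begin{remark}
Proposition \ref{prop:hyp} and Theorem \ref{thm:main} contain the main result of \cite{CM}, Theorem 1.5 there, which concerns $p\in(\widetilde p_0,2]\cap\widetilde{\mathbf F}\cap\mathbf F$. Indeed, $\widetilde{\mathbf F}$ is defined by (H3), and $\mathbf F$ is defined by $\gamma\ne0$ for a particular choice of $\xi$ and $g$. The decomposition \eqref{eq:ansatz} is the one constructed in \cite[\S3]{CM}; the factor $e^{\im vx/2}$ is left out of the displayed statement of that theorem. Separate propositions in \cite{CM2,CM} say that (H3) and (H4) fail only on discrete sets of exponents. We neither use nor reprove them.
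\end{remark}

The study of asymptotic stability for the NLS goes back to Soffer and Weinstein \cite{SW} and Buslaev and Perelman \cite{BP}, and the nonlinear FGR to Sigal \cite{Sig}. For low powers on the line the basic tool is the virial inequality of Kowalczyk, Martel and Mu\~noz \cite{KMM}. It bounds $\partial_x\eta$ on a large region by a local $L^2$ norm of $\eta$, and the problem is then to bound this local norm and the internal mode $z$. For equations close to the cubic NLS, Martel \cite{Mar1,Mar2} and Rialland \cite{Ria} control the local norm by a second virial inequality for a transformed problem. Cuccagna and Maeda \cite{CM1,CM2,CM} control it by Kato smoothing. In \cite{CM} this step relies on the $t^{-3/2}$ decay estimate of Krieger and Schlag \cite{KS} and on two smoothing estimates from \cite{CM1,CM2}. The internal mode is treated there by a refined profile and by a functional in the style of Kowalczyk and Martel \cite{KM}, and a continuation argument ties the estimates together. We know of no other proof of the theorem. For the generalized BBM equation, Cuccagna, Del Santo and Maeda \cite{CDM} have recently simplified the proof of the smoothing estimates by using resolvent bounds and a Fredholm argument.

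Our proof is shorter for three reasons.

First, a smoothing estimate is more than the argument needs. It is enough to bound the local norm by a small multiple of the quantity that the virial inequality already controls. After a Fourier transform in time, this is an inequality for an ordinary differential equation, and it follows by compactness from a Liouville lemma. The removal of a local error term by a Fourier transform in time and a contradiction argument is known in the linear theory; see Marzuola, Metcalfe and Tataru \cite{MMT}.

Second, we adjoin $z^2$ and $\bar z^2$ to $\eta$ as unknowns of a linear system. The FGR then says that this system has no eigenvalue at $\pm2\im\lambda$, so the same compactness argument also bounds $z$. The device of testing against $g$ is that of \cite{KM,Mar2,CM}, but we apply it only to an exact stationary equation.

Third, we keep the orthogonality conditions fixed in time and make no nonlinear correction to the motion of the parameters. This gives only $\dot v\in L^2(\R)$, whereas the virial inequality needs a velocity with integrable derivative. We obtain one from the conservation laws. It is built from the quantities that \cite{CM} uses to prove \eqref{eq:lim2}.

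Besides well-posedness and Theorem \ref{thm:orb}, we quote only textbook facts on ordinary differential equations and spectral theory.

\section{Linearization}\label{sec:lin}

We assume (H1)--(H4) until the end of \S\ref{sec:low}. Since $a$ and $\epsilon$ are arbitrary, scaling reduces Theorem \ref{thm:main} to the case $\omega_0=1$. We may also decrease $a$, so we assume
\begin{equation}\label{eq:a}
 0<4a<\min\big\{(p-1)\sqrt{1-\lambda},\ 2\sqrt{1-\lambda}-(2-p)\big\}.
\end{equation}

\begin{notation}\leavevmode
\begin{enumerate}
\item A dot is $\partial_t$, a prime is $\partial_x$, and $\|\cdot\|$ is the norm of $L^2(\R)$.
\item We set $\rho=e^{-a\langle x\rangle}$ and $\zeta_A=\sech(x/A)$. We always take $A\ge2/a$, so that $\rho\le\zeta_A^2$.
\item The large number $A$ is chosen before $\delta$. Constants written as $C$ or implied by $\lesssim$ and $O(\cdot)$ do not depend on $A$, $\delta$, $u_0$ or $t$. The symbol $o(1)$ is a quantity that tends to $0$ as $\delta\to0$ with $A$ fixed, uniformly in all other variables.
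\item Under the identification $\C=\R^2$, multiplication of $u$, $\Phi$ or $\eta$ by $\im$ becomes the matrix $-J$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Thus $\cL=JK$ with $K=\operatorname{diag}(L_+,L_-)$, and $\cL\eta=\im(\eta''-\eta+Df(\phi)\eta)$. Matrix operators also act on $\C^2$-valued functions such as $\xi$ and $g$. Complex scalars multiply these functions componentwise.
\end{enumerate}
\end{notation}

For $\tau>0$, $\tau\ne1$, the equation $\cL h=\im\tau h$ is an integrable perturbation of a constant coefficient system with four distinct characteristic roots $\kappa$, given by $\kappa^2=1\pm\tau$. By Levinson's theorem \cite[Ch.~3, Theorem 8.1]{CoL} it has a basis of solutions for which $e^{-\kappa x}(h,h')$ converges, as $x\to+\infty$, to the corresponding eigenvector of the constant system. The same holds at $-\infty$. In particular
\begin{equation}\label{eq:decay}
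 |\xi|+|\xi'|\lesssim e^{-\sqrt{1-\lambda}\,|x|},\qquad\text{while}\qquad e^{-|x|}\lesssim\phi\lesssim e^{-|x|}.
\end{equation}

The complex bilinear form $\Omega(h,k)=\int Jh\cdot k=\int(h_2k_1-h_1k_2)$ satisfies
\begin{equation}\label{eq:skew}
 \Omega(\cL h,k)=-\Omega(h,\cL k).
\end{equation}
Let $\Lambda\phi=\partial_\omega\phi_\omega|_{\omega=1}$. As in Weinstein \cite{Wei}, the identities $L_-\phi=L_+\phi'=0$, $L_+\Lambda\phi=-\phi$ and $L_-(x\phi)=-2\phi'$ show that
\[
 X_0=\Span\{(0,\phi),\,(\Lambda\phi,0),\,(\phi',0),\,(0,x\phi)\}
\]
is invariant under $\cL$ and annihilated by $\cL^2$. Since $\cL^2\xi=-\lambda^2\xi$, \eqref{eq:skew} gives
\begin{equation}\label{eq:orth}
 \Omega(X_0,\xi)=\Omega(X_0,\bar\xi)=0 .
\end{equation}
The form $\Omega$ is nondegenerate on $X_0$, by parity and because $\int\phi\Lambda\phi>0$ and $\int x\phi\phi'<0$. Since $L_-\ge0$ and $L_-\xi_2=\im\lambda\xi_1\neq0$, we also have
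\begin{equation}\label{eq:krein}
 \Omega(\xi,\bar\xi)=\frac{2\im}{\lambda}\int\bar\xi_2\,L_-\xi_2\ne0 .
\end{equation}
So $\Omega$ is nondegenerate on the six-dimensional invariant space $X_d=X_0\oplus\Span\{\xi,\bar\xi\}$. Define $P_dh\in X_d$ by $\Omega(h-P_dh,X_d)=0$, and put $P_c=1-P_d$. These projections commute with $\cL$ and with complex conjugation. By \eqref{eq:decay} and an integration by parts,
\begin{equation}\label{eq:Pd}
 \|P_dh\|+\|P_d(h')\|+\|\rho P_ch\|\lesssim\|\rho h\| .
\end{equation}

\begin{lemma}\label{lem:eig}
If $\tau\in\R\setminus\{\pm1\}$, $h\in L^2$ and $\cL h=\im\tau h$, then $h\in X_d$.
\end{lemma}

\begin{proof}
By conjugation we may take $\tau\ge0$. For $\tau=0$ we use that $\ker L_\pm$ are one-dimensional, and for $0<\tau<1$ we use (H1). The absence of eigenvalues with $\tau>1$ is known \cite{KS,CGP}. We include a short positivity argument, of the kind used by Collot, Germain and Pacherie \cite{CGP}.

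Suppose $\tau>1$ and $h\ne0$. Then $y=(y_+,y_-)=(h_1,\im h_2)$ solves $L_\pm y_\pm=-\tau y_\mp$. We may assume that $y$ is real, and even or odd. By Levinson's theorem, after multiplying $y$ by a constant, $e^{\sqrt{1+\tau}\,x}y\to(1,1)$ as $x\to+\infty$. Let $x_0\ge0$ be the least number such that both $y_\pm$ are positive on $(x_0,\infty)$. The functions $k_+=-\phi'$ and $k_-=\phi$ are positive on $(0,\infty)$ and satisfy $L_\pm k_\pm=0$. Hence
\[
 (k_\pm y_\pm'-k_\pm'y_\pm)(x_0)=-\tau\int_{x_0}^\infty k_\pm y_\mp<0 .
\]
If $y_\pm(x_0)=0$, the left side is nonnegative. So neither component vanishes at $x_0$, which forces $x_0=0$ and $y$ even. But then the left side vanishes for the lower sign, a contradiction.
\end{proof}

\section{Modulation, main estimates and proof of Theorem \ref{thm:main}}

We write $\Phi$ for $\Phi[\omega,v,z]$, and $\psi=z\xi+\bar z\bar\xi$. For $m\in\R^4\times\C$ let
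\[
 \cT m=m_1\,\im\Phi-m_2\Phi'+m_3\partial_\omega\Phi+m_4\partial_v\Phi+(D_z\Phi)m_5 ,
\]
where $D_z$ is the real differential. The value $\cT_0$ of $\cT$ at $(\omega,v,z)=(1,0,0)$ is an isomorphism onto the space of $\R^2$-valued elements of $X_d$.

\begin{lemma}[Modulation]\label{lem:mod}
For small $\delta$ there are $C^1$ functions $\vartheta,D,\omega,v,z$ of $t\in\R$ such that the function $\eta\in C(\R,H^1)\cap C^1(\R,H^{-1})$ defined by \eqref{eq:ansatz} satisfies
\begin{equation}\label{eq:small}
 P_d\eta=0,\qquad|\omega-1|+|v|+|z|+\|\eta\|_{H^1}=o(1).
\end{equation}
\end{lemma}

\begin{proof}
The expression $P_d(e^{-\im\vartheta}u(\cdot+D)-\Phi)$ is a $C^1$ function of $\Theta=(\vartheta,D,\omega,v,z)$ and $u\in H^{-1}$, because the translation can be moved onto the smooth elements of $X_d$. At $\Theta=(0,0,1,0,0)$, $u=\phi$ it vanishes, and its differential in $\Theta$ is $-\cT_0$. The implicit function theorem gives a locally unique zero $\Theta(u)$ of class $C^1$. By phase and translation invariance, $\Theta(u)$ extends to a uniform neighborhood of the orbit of $\phi$, with $\vartheta$ defined modulo $2\pi$. By Theorem \ref{thm:orb} we can compose it with $t\mapsto u(t)$, and \eqref{eq:small} holds. Finally we lift $\vartheta$ to $\R$.
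\end{proof}

All estimates are expressed in terms of the two bounded functions of time
\[
 \ell=\|\rho\eta\|+|z|^2,\qquad N=\ell+\|\zeta_A^2\eta'\| .
\]
From now on $m$ denotes the vector
\[
 m=\big(\dot\vartheta-\omega-\tfrac14v^2,\ \dot D-v,\ \dot\omega,\ \dot v,\ \dot z-\im\lambda\omega z\big).
\]
The conservation laws suggest a second pair of values for the mass and the velocity of the soliton,
\begin{equation}\label{eq:qV}
 q=\mathbf Q(u_0)-\mathbf Q(\eta),\qquad V=\frac2q\big(\mathbf P(u_0)-\mathbf P(\eta)\big).
\end{equation}
Note that $q=\mathbf Q(\phi)+o(1)$ and $V=o(1)$. For $\mu>0$ and a function $b$ of time we set $\|b\|_\mu=\|e^{-\mu|t|}b\|_{L^2(\R)}$. The theorem follows from three propositions.

\begin{proposition}\label{prop:par}
For small $\delta$, the function $\|\rho\eta\|^2+|z|^4$ is Lipschitz on $\R$, and
\begin{equation}\label{eq:par}
 |m|+|q-\mathbf Q(\phi_\omega)|+|V-v|\lesssim\ell,\qquad|\dot q|+|\dot V|\lesssim\ell N .
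\end{equation}
\end{proposition}

\begin{proposition}[Virial Inequality]\label{prop:vir}
There is $C_0>0$ such that, if $A$ is large and then $\delta$ is small,
\[
 \|N\|_\mu\le C_0\|\ell\|_\mu+o(1)\qquad\text{for all }\mu>0 .
\]
\end{proposition}

\begin{proposition}[Local Inequality]\label{prop:loc}
Let $\nu>0$. If $A$ is large and then $\delta$ and $\mu$ are small,
\[
 \|\ell\|_\mu\le\nu\|N\|_\mu .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\nu=1/(2C_0)$ and fix $A$ so large that the last two propositions apply. For small $\delta$ and $\mu$ they give $\|N\|_\mu\le\frac12\|N\|_\mu+o(1)$. The norm $\|N\|_\mu$ is finite because $N$ is bounded. Letting $\mu\to0$, we get $\|N\|_{L^2(\R)}=o(1)$. Since $\|\rho\eta\|_{H^1}\lesssim N$, this proves \eqref{eq:int}.

The function $\|\rho\eta\|^2+|z|^4$ is now integrable as well as Lipschitz. So $\ell\to0$ as $t\to+\infty$, which is \eqref{eq:lim1}. By \eqref{eq:par}, $\dot q$ and $\dot V$ are integrable. Hence $q$ and $V$ converge, and so do $\mathbf Q(\phi_\omega)$ and $v$. As $\mathbf Q(\phi_\omega)=\omega^{\frac{5-p}{2(p-1)}}\mathbf Q(\phi)$ and $\omega$ stays near $1$, \eqref{eq:lim2} follows.
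\end{proof}

\section{Proof of Proposition \ref{prop:par}}

The low regularity of $f$ is handled by two inequalities for $y,b\in\C$:
\begin{equation}\label{eq:f}
 |Df(y+b)-Df(y)|\lesssim|b|^{p-1},\qquad
 |f(y+b)-f(y)-Df(y)b|\lesssim|y|^{p-2}|b|^2 ,
\end{equation}
with $y\ne0$ in the second. If $|b|\le|y|/2$, both follow from $|D^2f|\lesssim|y|^{p-2}$ on the segment $[y,y+b]$. Otherwise each term on the left is $O(|b|^{p-1})$, respectively $O(|b|^p)$. The first inequality is used for the same purpose in \cite{CDM}. We also need the symmetric bilinear map
\[
 B(h,k)=\tfrac12D^2f(\phi)(h,k)=\tfrac{p-1}2\,\phi^{p-2}\big(ph_1k_1+h_2k_2,\ h_1k_2+h_2k_1\big).
\]

The next lemma writes the equation for $\eta$ in two ways. The first serves for the virial inequality and the second for the local inequality.

\begin{lemma}\label{lem:eq}
For small $\delta$ we have $|m|\lesssim\ell$ and
\begin{align}
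 \dot\eta&=\im\eta''-\im\dot\vartheta\eta+\dot D\eta'+\im f(\eta)+F,&\|\rho^{-2}F\|&\lesssim\ell,\label{eq:far}\\
 \dot\eta&=\cL\eta-P_cJB(\psi,\psi)+P_cE,&\|\rho E\|&\le o(1)N .\label{eq:near}
\end{align}
\end{lemma}

\begin{proof}
The profile satisfies
\begin{gather*}
 \im\Phi''+\im f(\Phi)-\im\big(\omega+\tfrac14v^2\big)\Phi+v\Phi'-(D_z\Phi)(\im\lambda\omega z)=R,\\
 R:=\im e^{\im vx/2}\omega^{\frac p{p-1}}\big[f(\phi+\psi)-f(\phi)-Df(\phi)\psi\big](\sqrt\omega x).
\end{gather*}
For $(\omega,v)=(1,0)$ this is the equation of $\phi$ together with $(D_z\psi)(\im\lambda z)=\cL\psi$. The general case follows by scaling and multiplying by $e^{\im vx/2}$. Inserting \eqref{eq:ansatz} in \eqref{eq:nls}, we therefore obtain
\begin{equation}\label{eq:eta}
 \dot\eta=\im\eta''-\im\dot\vartheta\eta+\dot D\eta'+\im\big(f(\Phi+\eta)-f(\Phi)\big)+R-\cT m .
\end{equation}
By \eqref{eq:a}, \eqref{eq:decay} and \eqref{eq:f},
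\begin{equation}\label{eq:loc}
 |\Phi|^{p-1}\lesssim\rho^3,\qquad|\cT m|\lesssim\rho^3|m|,\qquad|R|+|B(\psi,\psi)|\lesssim\rho^3|z|^2 .
\end{equation}

Rewrite \eqref{eq:eta} as
\begin{equation}\label{eq:eta2}
 \dot\eta=\cL\eta-JB(\psi,\psi)-\cT_0m+E,\qquad E=\dot D\eta'+E_1+E_2+E_3,
\end{equation}
where
\begin{gather*}
 E_1=\im(1-\dot\vartheta)\eta+(\cT_0-\cT)m,\qquad E_2=R+JB(\psi,\psi),\\
 E_3=\im\int_0^1\big(Df(\Phi+s\eta)-Df(\phi)\big)\eta\,ds .
\end{gather*}
By \eqref{eq:small} we have $|1-\dot\vartheta|+|\dot D|\lesssim o(1)+|m|$, and so $\|\rho E_1\|\le o(1)(\ell+|m|)$. Since $f$ is smooth near $\phi(x)>0$, Taylor's formula shows that $|z|^{-2}E_2(x)\to0$ for each $x$ as $(\omega,v,z)\to(1,0,0)$ with $z\neq0$. By \eqref{eq:loc} and dominated convergence, $\|E_2\|\le o(1)|z|^2$. Finally, $|E_3|\le o(1)|\eta|$ by \eqref{eq:f}.

Now apply $P_d$ to \eqref{eq:eta2}. It annihilates $\dot\eta$ and $\cL\eta$ and fixes $\cT_0m$. Hence \eqref{eq:Pd} gives $|m|\lesssim|z|^2+o(1)(\ell+|m|)$, that is, $|m|\lesssim\ell$. It follows that $\dot D=o(1)$ and $\|\rho E\|\le o(1)N$. Applying $P_c$ to \eqref{eq:eta2} gives \eqref{eq:near}.

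By \eqref{eq:eta}, equation \eqref{eq:far} holds with
\[
 F=\im\int_0^1\big(Df(\Phi+s\eta)-Df(s\eta)\big)\eta\,ds+R-\cT m .
\]
From \eqref{eq:f} and \eqref{eq:loc} we get $|F|\lesssim\rho^3(|\eta|+|z|^2+|m|)$, so $\|\rho^{-2}F\|\lesssim\ell$.
\end{proof}

\begin{lemma}\label{lem:laws}
Let $n=|\eta|^2$, $j=2\Im(\bar\eta\eta')$ and $c_p=2\frac{p-1}{p+1}$. Let $\varphi$ be real and smooth, bounded together with its derivatives, and such that $|\varphi|+|\varphi'|\lesssim\langle x\rangle$. Then
\begin{align}
 \frac d{dt}\int\varphi\,n&=\int\varphi'\,(j-\dot Dn)+O(\ell N),\label{eq:mass}\\
 \frac d{dt}\int\varphi\,j&=\int\varphi'\big(4|\eta'|^2-\dot Dj-c_p|\eta|^{p+1}\big)-\int\varphi'''n+O(\ell N).\label{eq:mom}
\end{align}
\end{lemma}

\begin{proof}
If $\dot\eta=\im\eta''+W$ with $\eta\in C(\R,H^1)$ and $W\in C(\R,L^2)$, then
\begin{align*}
 \frac d{dt}\int\varphi\,n&=\int\varphi'j+2\Re\int\varphi\,\overline W\eta,\\
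 \frac d{dt}\int\varphi\,j&=\int\big(4\varphi'|\eta'|^2-\varphi'''n\big)+2\Im\int\overline W(2\varphi\eta'+\varphi'\eta).
\end{align*}
To see this, mollify in $x$, integrate by parts, and pass to the limit in the identities integrated in time. Take $W$ from \eqref{eq:far}. The term $-\im\dot\vartheta\eta$ contributes nothing. The terms $\dot D\eta'$ and $\im f(\eta)$ give the expressions containing $\dot D$ and $c_p$. The contribution of $F$ is at most $C\|\rho^{-2}F\|(\|\rho\eta\|+\|\rho\eta'\|)\lesssim\ell N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:par}]
The bound on $m$ is in Lemma \ref{lem:eq}, and it shows that $\dot z$ and $\dot D$ are bounded. The Lipschitz property then follows from \eqref{eq:mass} with $\varphi=\rho^2$. Lemma \ref{lem:laws} with $\varphi=1$ gives $|\dot q|+|\dot V|\lesssim\ell N$.

By conservation, $\mathbf Q(u_0)=\mathbf Q(\Phi+\eta)$ and $\mathbf P(u_0)=\mathbf P(\Phi+\eta)$. The cross terms $\Re\int\bar\eta\Phi$ and $\Im\int\bar\eta\Phi'$ are $O(\ell)$. By \eqref{eq:orth} we have $\int\phi\psi_1=\int\phi'\psi_2=0$, so $\mathbf Q(\Phi)$ and $\mathbf P(\Phi)$ contain no term linear in $z$. Therefore
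\[
 q=\mathbf Q(\phi_\omega)+O(\ell),\qquad\mathbf P(u_0)-\mathbf P(\eta)=\tfrac v2\,\mathbf Q(\phi_\omega)+O(\ell),
\]
and $V=v+O(\ell)$.
\end{proof}

\section{The Fermi Golden Rule: a Liouville lemma}

The quadratic term in \eqref{eq:near} is $z^2G+\bar z^2\overline G+|z|^2G_0$, where
\[
 G=-P_cJB(\xi,\xi),\qquad G_0=-2P_cJB(\xi,\bar\xi).
\]
Both functions decay exponentially, by (H2) and \eqref{eq:decay}. We treat $z^2$ and $\bar z^2$ as new unknowns $b_+$ and $b_-$. For $Y=(h,b_+,b_-)$, with $h:\R\to\C^2$ and $b_\pm\in\C$, set
\begin{gather*}
 \cA Y=\big(\cL h+b_+G+b_-\overline G,\ 2\im\lambda b_+,\ -2\im\lambda b_-\big),\\
 \|Y\|_\cH^2=\|\rho h\|^2+|b_+|^2+|b_-|^2 .
\end{gather*}
We call $\cH$ the Hilbert space with this norm. Hypotheses (H3) and (H4) enter the proof only through the following lemma.

\begin{lemma}\label{lem:liou}
Let $\tau\in\R$ and let $Y=(h,b_+,b_-)$ solve $\cA Y=\im\tau Y$ in the sense of distributions. If $h'\in L^2$ and $P_dh=0$, then $Y=0$.
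\end{lemma}

\begin{proof}
Replacing $Y$ by $(\bar h,\bar b_-,\bar b_+)$ if necessary, we may assume $\tau\ge0$. Then $b_-=0$, and $b_+=0$ unless $\tau=2\lambda$.

Since $|h|\le C\langle x\rangle^{1/2}$, the components $h_\pm$ of $h$ in $\ker(J\mp\im)$ satisfy
\[
 -h_\pm''+(1\mp\tau)h_\pm=k_\pm ,
\]
with exponentially decaying $k_\pm$. Note that $h''\in H^{-1}$. If $1\mp\tau\ne0$, the equation gives $h_\pm-h_\pm''\in H^{-1}$, hence $h_\pm\in H^1$, and then $h_\pm\in H^2$.

If $\tau=1$, then $h_+''$ decays exponentially. So does $h_+'$, because it lies in $L^2$. Thus $h$ is bounded. Moreover $b_+=0$, as $2\lambda\neq1$, and (H3) gives $h=0$.

Let $\tau\ne1$, so that $h\in H^2$. The equation of $g$ shows that $g''$ is bounded, and hence so is $g'$. We may therefore integrate by parts as in \eqref{eq:skew} to get
\begin{equation}\label{eq:pair}
 \Omega\big((\cL-2\im\lambda)k,\bar g\big)=-\Omega\big(k,(\cL+2\im\lambda)\bar g\big)=0\qquad\text{for all }k\in H^2 .
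\end{equation}
Since $\cL-2\im\lambda$ maps $X_d$ onto itself, $\Omega(X_d,\bar g)=0$. Hence
\[
 \Omega(G,\bar g)=\int B(\xi,\xi)\cdot\bar g=\tfrac{p-1}2\,\gamma\ne0 .
\]
If $\tau=2\lambda$, then $(\cL-2\im\lambda)h=-b_+G$, and \eqref{eq:pair} forces $b_+=0$. So in every case $b_\pm=0$ and $\cL h=\im\tau h$. By Lemma \ref{lem:eig}, $h=P_dh=0$.
\end{proof}

\section{High energies: proof of Proposition \ref{prop:vir}}

We use the virial functional of \cite{KMM,Mar1,CM}, with the velocity $V$ of \eqref{eq:qV} in place of $v$. Write $\zeta=\zeta_A$, and let
\[
 \varphi=A\tanh(x/A),\qquad\cI=\int\varphi\,(j-Vn),\qquad w=\zeta e^{-\im Vx/2}\eta .
\]
Then $\varphi'=\zeta^2$, $|\varphi|\le\min\{A,|x|\}$ and $\cI=o(1)$.

\begin{lemma}\label{lem:w}
If $A$ is large and then $\delta$ is small,
\begin{equation}\label{eq:w}
 A^{-1}\|\zeta w\|\le\|w'\|+\ell,\qquad N\lesssim\|w'\|+\ell,\qquad\int\zeta^2|\eta|^{p+1}\le o(1)\|w'\|^2 .
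\end{equation}
\end{lemma}

\begin{proof}
For $\pm x>0$ we have $|w(x)-w(0)|^2\le|x|\,\|w'\|_{L^2(\R_\pm)}^2$. Since $\int_0^\infty x\zeta^2=A^2\log2$ and $\|\zeta\|^2=2A$,
\[
 A^{-1}\|\zeta w\|\le\sqrt{\log2}\,\|w'\|+\sqrt{2/A}\,|w(0)| .
\]
Here $\log2<1$ and $|w(0)|\le\|w\|_{L^2(0,1)}+\|w'\|\lesssim\ell+\|w'\|$. This gives the first inequality. The second follows from it, because $|V|\le A^{-1}$ for small $\delta$ and
\[
 \|\zeta^2\eta'\|\le\|w'\|+(A^{-1}+|V|)\|\zeta w\| .
\]

The third is the pure power inequality of \cite{KMM}, and we recall its proof. Put $\beta=(p-1)/A$ and $M=\int e^{\beta|x|}|w|^{p+1}$. From $1\le e^{|x|/A}\zeta\le2$ we get
\[
 \int\zeta^2|\eta|^{p+1}\le M,\qquad e^{\beta|x|}|w|^{p-1}\le(2\|\eta\|_{L^\infty})^{p-1}=o(1).
\]
In particular $M$ is finite. Integrating by parts against the primitive $\beta^{-1}\sgn(x)(e^{\beta|x|}-1)$ of $e^{\beta|x|}$ and using the Cauchy--Schwarz inequality, we find
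\[
 M\le\frac{p+1}\beta\int e^{\beta|x|}|w|^p|w'|\le o(1)\,M^{1/2}\|w'\| .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:vir}]
Let $\widetilde\eta=e^{-\im Vx/2}\eta$. Then $4|\widetilde\eta'|^2=4|\eta'|^2-2Vj+V^2n$ and $\zeta^2(j-Vn)=2\Im(\bar ww')$. So Lemma \ref{lem:laws} gives
\begin{align*}
 \dot\cI={}&\int\big(4\zeta^2|\widetilde\eta'|^2-(\zeta^2)''n\big)-c_p\int\zeta^2|\eta|^{p+1}\\
 &+2(V-\dot D)\Im\int\bar ww'-\dot V\int\varphi\,n+O(\ell N).
\end{align*}
By \eqref{eq:par}, $|V-\dot D|\lesssim\ell$ and $|\dot V|\lesssim\ell N$. Since $\|w\|$ and $\int\varphi n$ are $o(1)$, the second line is $O(\ell\|w'\|+\ell N)$. We have $\int\zeta^2|\widetilde\eta'|^2=\|w'\|^2+\int\zeta\zeta''n$ and $(\log\zeta)''=-A^{-2}\zeta^2$. Hence the first integral equals
\[
 4\|w'\|^2+2\int(\log\zeta)''|w|^2=4\|w'\|^2-2A^{-2}\|\zeta w\|^2\ge\|w'\|^2-6\ell^2 ,
\]
by the first inequality in \eqref{eq:w}. The other two now give $\dot\cI\ge\frac12\|w'\|^2-C\ell^2$, and thus
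\[
 N^2\le C_1\dot\cI+C_2\ell^2
\]
with $C_1,C_2$ independent of $A$. Multiply by $e^{-2\mu|t|}$ and integrate over $\R$. An integration by parts shows that $|\int e^{-2\mu|t|}\dot\cI\,dt|\le2\sup|\cI|=o(1)$, and the proposition follows.
\end{proof}

\section{Low energies: proof of Proposition \ref{prop:loc}}\label{sec:low}

\begin{lemma}\label{lem:comp}
Let $\sigma>0$. For every sufficiently large $A$, every $\tau\in\R$ and every $Y=(h,b_+,b_-)$ with $h\in H^1$, $P_dh=0$ and $\cA Y\in\cH$,
\begin{equation}\label{eq:comp}
 \|Y\|_\cH\le\sigma\|\zeta_A^2h'\|+A\|(\cA-\im\tau)Y\|_\cH .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise there are $A_k\to\infty$, $\tau_k\in\R$ and $Y_k$, with first component $h_k$, such that
\[
 P_dh_k=0,\qquad\|Y_k\|_\cH=1,\qquad\|\zeta_{A_k}^2h_k'\|\le\sigma^{-1},\qquad\|(\cA-\im\tau_k)Y_k\|_\cH\to0 .
\]
The sequence $h_k$ is bounded in $H^1_{\rm loc}$, and for large $k$
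\[
 |h_k(x)|\le|h_k(0)|+\sigma^{-1}|x|^{1/2}e^{2|x|/A_k}\le C_\sigma\,\rho(x)^{-1/2}.
\]
By the Arzel\`a--Ascoli theorem and dominated convergence, a subsequence of $Y_k$ converges in $\cH$ to some $Y=(h,b_+,b_-)$. Then $\|Y\|_\cH=1$ and $P_dh=0$. Moreover $\|h'\|\le\sigma^{-1}$, because $h_k'\to h'$ weakly in $L^2_{\rm loc}$ and $\zeta_{A_k}\to1$ locally uniformly.

In the sense of distributions $\cA Y_k\to\cA Y$, and therefore $\im\tau_kY_k\to\cA Y$. Since $Y_k\to Y\ne0$, the numbers $\tau_k$ converge to some $\tau\in\R$, and $\cA Y=\im\tau Y$. This contradicts Lemma \ref{lem:liou}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:loc}]
We first remove the term $|z|^2G_0$ from \eqref{eq:near}. The operator $K$ is selfadjoint with essential spectrum $[1,\infty)$. The function $JG_0$ is orthogonal to $\ker K\subset X_d$, because $P_dG_0=0$. So $Kh_0=-JG_0$, that is $\cL h_0=G_0$, has a solution $h_0\in H^2$. Replacing $h_0$ by $P_ch_0$, we may assume $P_dh_0=0$. Set
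\[
 Y=(h,z^2,\bar z^2),\qquad h=\eta+|z|^2h_0 .
\]
Then $P_dh=0$, $\ell\lesssim\|Y\|_\cH\lesssim\ell$ and $\|\zeta_A^2h'\|\lesssim N$. With $r=\dot z-\im\lambda z$, equation \eqref{eq:near} becomes
\[
 \dot Y-\cA Y=\big(P_cE+2\Re(\bar zr)h_0,\ 2zr,\ 2\bar z\bar r\big).
\]
Since $|zr|\le|z||m|+|\omega-1||z|^2\le o(1)\ell$, we have $\|\dot Y-\cA Y\|_\cH\le o(1)N$. Hence $Y_\mu=e^{-\mu|t|}Y$ satisfies
\[
 \dot Y_\mu-\cA Y_\mu=Z_\mu,\qquad\|Z_\mu\|_\cH\lesssim(o(1)+\mu)\,e^{-\mu|t|}N .
\]

The functions $Y_\mu$ and $Z_\mu$ decay exponentially in $t$, with values in $H^1\times\C^2$ and $\cH$ respectively. Their Fourier transforms in time satisfy $(\im\tau-\cA)\widehat Y_\mu(\tau)=\widehat Z_\mu(\tau)$. Apply \eqref{eq:comp} to $\widehat Y_\mu(\tau)$ and take the $L^2$ norm in $\tau$. By Plancherel's theorem,
\[
 \|\ell\|_\mu\le C\big(\sigma+A(o(1)+\mu)\big)\|N\|_\mu ,
\]
where $C$ does not depend on $\sigma$, $A$ or $\mu$. Choose $\sigma=\nu/(2C)$, then $A$ as in Lemma \ref{lem:comp}, and then $\delta$ and $\mu$ small.
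\end{proof}

The proof of Theorem \ref{thm:main} is complete.

\section{Proof of Proposition \ref{prop:hyp}}\label{sec:spec}

We have to show that $\im\lambda(p)$ is simple and stays away from $\im$ when $p$ is near $2$. Let first $p=2$, and put $T=\tanh(x/2)$ and $S=\partial_x+T$. Then $L_-=S^*S$, $L_+=-\partial_x^2+1-6T'$, and
\[
 \mathcal M:=SL_+S^*=S^*(1-\partial_x^2)S\ge L_- .
\]
The equality is a case of the mirror identity of Chang et al.\ \cite[\S3.4]{CGNT}. It can be checked directly from $2T'=1-T^2$, both sides being equal to
\[
 \partial_x^4-\partial_x(2-5T')\partial_x+1-T'-5(T')^2 .
\]

Let $d=\dim\ker(\cL-\im\lambda)$. Each $\xi$ in this kernel satisfies $L_+L_-\xi_2=\lambda^2\xi_2$, so that $\mathcal MS\xi_2=\lambda^2S\xi_2$. The map $\xi\mapsto S\xi_2$ is injective, because $S^*S\xi_2=\im\lambda\xi_1$ and $L_+\xi_1=-\im\lambda\xi_2$. Also $\mathcal M\phi=0$. Thus $\int\bar hL_-h\le\lambda^2\|h\|^2$ on a space of dimension $d+1$. The spectrum below $1$ of the P\"oschl--Teller operator $L_-=-\partial_x^2+1-\frac32\sech^2(x/2)$ consists of the two simple eigenvalues $0$ and $3/4$. By the min-max principle, $d=1$. The eigenvalue is algebraically simple as well, since $(\cL-\im\lambda)h=\xi$ and \eqref{eq:skew} would give $\Omega(\xi,\bar\xi)=0$, against \eqref{eq:krein}.

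The eigenvalue $\im\lambda(2)$ is isolated, and $\phi^{p-1}$ depends continuously on $p$ in $L^\infty$. Take any small disc centered at $\im\lambda(2)$. For $p$ close enough to $2$ it contains exactly one eigenvalue of $\cL$, and this eigenvalue is simple \cite[Ch.~IV, \S3]{Kato}. It is imaginary, because the spectrum is symmetric about the imaginary axis. By Statement \ref{stat} it equals $\im\lambda(p)$. Hence (H1) holds for $p$ near $2$, and $\lambda(p)\to\lambda(2)<1$ as $p\to2$. In particular $2-p<\sqrt{1-\lambda(p)}$ for $p$ near $2$. \qed

\end{document}
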